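\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\lm}{\ell_{\max}}
\newcommand{\Na}{N_{\rm ang}}
\newcommand{\Lp}{L_{\rm Pl}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\begin{center}
{\bf Interior Bound States and Black Hole Entropy:\\
A Universal Area Law and Saturation at Small Energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the entropy of the bound states inside static black holes in any dimension $D\ge4$, allowing for a cosmological constant $\Lambda$ and, for scalar fields, a field mass and a black hole charge. The counting rules are those recently proposed by Firouzjahi for the Schwarzschild black hole. We prove that the highly excited spectrum is a ladder whose offset is set by one geometric angle, and derive the area law with controlled errors. For an uncharged black hole at the Hawking temperature and all but countably many $\Lambda$, the entropy per angular mode tends to $\pi/24$, independently of the dimension, spin and mass. The known Schwarzschild value, $4.7\times10^{-5}$, comes from a resonance and is the smallest possible. We obtain the full crossover between the two, which in four dimensions is governed by $\Lambda r_H^3/\Lp$. When this parameter is small and positive, a zero mode becomes bound and contributes $\ln2$ per angular mode. The gravitational bound states can then match the entire Bekenstein--Hawking entropy with a cutoff of a few Planck lengths, while carrying a fraction of the black hole mass as low as $3\times10^{-5}$. At $\Lambda=0$ the required fraction is $0.46$.
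\end{abstract}

\section{Introduction}

A black hole (BH) with horizon area $A$ has the entropy $S_{\rm BH}=A/4\hbar G$ \cite{BH}.\footnote{The speed of light and the Boltzmann constant are equal to one.} Candidates for the states behind this formula include brane configurations, quantum horizon geometries and field modes near the horizon \cite{micro,tHooft}. In the last approach the area scaling follows from a short distance cutoff, while the coefficient depends on the spectrum being counted.

A spectrum of a different kind lives behind the horizon. The Schwarzschild interior supports perturbations of imaginary frequency which are regular at the center and decay towards the horizon \cite{F18,SDB,F25,FRM}; see \cite{Fiziev} for an earlier study of the interior problem. For large angular momentum $\ell$ the smallest of these frequencies approach $p/r_H$, with $p=1,2,\dots$ \cite{F25}. Firouzjahi \cite{F26} counted configurations of these bound states for $N$ massless species up to $\lm=c\,r_H/\Lp$, and found an entropy proportional to $A$. At the Hawking temperature its coefficient is very small. Reaching $S_{\rm BH}$ requires $Nc^2\simeq6.6\times10^4$, and the bound states then hold $46\%$ of the mass, so the background cannot be treated as fixed. The extensions to higher dimensions and to charged BHs were left open.

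In this work we keep the counting rules of \cite{F26} and solve the problem for a much larger family of backgrounds. There are three results. First, we derive the highly excited spectrum with an error bound, Eq.~(\ref{ladder}). Second, we obtain the entropy in every dimension. Its generic value (\ref{universal}) is universal, and is about $2800$ times the value of \cite{F26}. Third, we find the crossover (\ref{cross}) near $\Lambda=0$, and use it to show in Eq.~(\ref{fsat}) that a small positive $\Lambda$ removes the energy obstruction to saturation.

The reason for these large changes is that the Schwarzschild ladder has a rung at exactly $p=0$. The corresponding static solutions are known \cite{Fiziev}, and are the polynomials that appear in the vanishing of Love numbers \cite{Love}. Kehle and Shlapentokh-Rothman showed that the analogous zero frequency property of charged interiors is lost for a generic cosmological constant or field mass, with consequences for scattering theory \cite{KS}. Here we work out its consequences for state counting. A small deformation shifts the ladder by an amount proportional to $\ell$, and $\lm$ is enormous for a macroscopic BH.

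\section{Bound States Inside Static Black Holes}

We write $D=d+3$ with $d\ge1$ and consider
\begin{equation}
ds^2=-h\,dt^2+\frac{dr^2}{h}+r^2d\Omega_{d+1}^2,\qquad
h=1-\frac{m}{r^d}+\frac{q^2}{r^{2d}}-\lambda r^2,
\end{equation}
where $\lambda=2\Lambda/[(d+1)(d+2)]$. The interior is the region $r_-<r<r_H$ in which $h<0$. For $q\ne0$, $r_-$ is the inner horizon, and for $q=0$ we have $r_-=0$. The horizons are assumed non-degenerate, with surface gravities $\kappa_+$ at $r_H$ and $\kappa_-$ at $r_-$, both positive. We put $1/\kappa_-=0$ when $q=0$. Until Section \ref{sec:phys} the radial problem is written in units $r_H=1$.

A perturbation with frequency $i\omega$, $\omega>0$, obeys
\begin{equation}\label{master}
\frac{d^2\Psi}{dr_*^2}=(\omega^2+V)\Psi,\quad
V=\frac{h}{r^2}\Big[\ell(\ell+d)+\frac{d+1}{2}rh'+\frac{d^2-1}{4}h-\frac{s^2m}{r^d}+\mu^2r^2\Big],
\end{equation}
with $dr_*=dr/h$. The standard master equations \cite{KI} correspond to the following parameters.
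\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Sector & $s$ & $\mu^2$ & Background\\\hline
Neutral scalar of mass $\mu$ & $0$ & $\mu^2$ & any $q$\\
Gravitational, tensor type ($D\ge5$) & $0$ & $0$ & $q=0$\\
Gravitational, vector type (axial) & $d+1$ & $(d+1)\lambda$ & $q=0$\\
Maxwell, vector type & $1$ & $(d+1)\lambda$ & $q=0$\\
Maxwell, scalar type & $d$ & $2d\lambda$ & $q=0$\\\hline
\end{tabular}
\end{center}
In four dimensions $s$ is the spin. There the polar gravitational sector has the same frequencies as the axial sector, apart from one of order $\ell^4$ (Appendix \ref{app:polar}). Both graviton polarizations are therefore included for $D=4$.

A bound state decays like $e^{-\omega|r_*|}$ at each horizon. If $q=0$ it must also be regular at the center, $\Psi\sim r^{(d+1)/2+s}$. For $d=1$ these are the conditions of \cite{F25}. Boundary problems between two horizons were considered earlier in \cite{Castro}.

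Throughout, the constants in error terms are uniform when $\lambda r_H^2$, $\mu^2r_H^2$, $r_-/r_H$ and the temperature range over compact sets of allowed values. The families $q=0$ and $q\neq0$ are treated separately in this respect.

\subsection{Spectrum of highly excited states}

The background enters through a frequency and a pure number,
\begin{equation}\label{theta}
\Delta\equiv\frac{2}{\kappa_+^{-1}+\kappa_-^{-1}},\qquad
\vartheta\equiv\frac1\pi\int_{r_-}^{r_H}\frac{dr}{r\sqrt{-h}} .
\end{equation}
Geometrically, $\pi\vartheta$ is the angle swept out by a light ray which crosses the interior at constant $t$. Let $n=0,1,\dots$ be the number of radial nodes, and define
\begin{equation}
L\equiv\ell+\frac d2,\qquad \tau_\ell\equiv\vartheta L-\frac12-\frac sd,\qquad p_{\ell n}\equiv\tau_\ell-n .
\end{equation}
In Appendix \ref{app:spec} we prove that there is a constant $C$ such that, for all large $L$, the following statements hold.
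\begin{itemize}
\item[(a)] There is at most one bound state for each $n$, and its frequency $\omega_{\ell n}$ decreases with $n$.
\item[(b)] The state exists if $p_{\ell n}>C/L$ and does not exist if $p_{\ell n}<-C/L$.
\item[(c)] If it exists and $p_{\ell n}\le\sqrt L$, then
\end{itemize}
\begin{equation}\label{ladder}
\Big|\frac{\omega_{\ell n}}{\Delta}-p_{\ell n}\Big|\le C\,\frac{1+p_{\ell n}^2}{L}.
\end{equation}
For the four-dimensional Schwarzschild BH, $\vartheta=\Delta=1$ and $p_{\ell n}=\ell-s-n$ is the integer $p$ of \cite{F25}. In general $p_{\ell n}$ is not an integer, and the ladder is displaced by $\vartheta$ whenever $\ell$ increases by one.

To see how $\vartheta$ depends on $\Lambda$, set $z=r^d$ and $P(z)=-z^2h$. This function vanishes at $z_-=r_-^d$ and at $z=1$. It equals $-z^2+\lambda z^{2+2/d}$ plus a linear function, so
\begin{equation}\label{P}
P=P_0(z)\,[1-\lambda a(z)],\qquad P_0=(1-z)(z-z_-),
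\end{equation}
where $a(z)$ is the second divided difference of $z^{2+2/d}$ at the points $z_-,z,1$. By convexity $a>0$, and non-degeneracy means that $\lambda a<1$ on $[z_-,1]$. Hence
\begin{equation}
\vartheta=\frac1{\pi d}\int_{z_-}^1\frac{dz}{\sqrt{P_0\,(1-\lambda a)}} .
\end{equation}
Thus $\vartheta=1/d$ at $\Lambda=0$, for any charge. At fixed horizon radii $\vartheta$ increases strictly with $\Lambda$, so it is irrational for all but countably many $\Lambda$. For $d=1$ and $q=0$ we have $a=1+z+z^2$, and
\begin{equation}\label{theta4}
\vartheta=1+\frac5{16}\Lambda r_H^2+O(\Lambda^2r_H^4).
\end{equation}

\subsection{Threshold modes}

Statement (b) leaves open the fate of a level with $|p_{\ell n}|\le C/L$. Such levels matter, because they have no Boltzmann suppression. At $\lambda=\mu=0$ the level with $\ell-s=dn$ is an exact zero mode. In Appendix \ref{app:thr} we prove that for this level, with $\ell\ge1$,
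\begin{equation}\label{thr}
\begin{array}{ll}
\text{it is a bound state} &\text{if }\lambda\ge0,\ \mu^2\ge0\text{ and }(\lambda,\mu^2)\ne(0,0),\\[2pt]
\text{it is not a bound state} &\text{if }\lambda\le0,\ \mu^2\le0 .
\end{array}
\end{equation}
This holds however small $\lambda$ and $\mu$ are. Every sector in the table falls under one of the two cases, except for a massive scalar with $\Lambda<0$.

\section{Microstates Counting}

We adopt the three postulates of \cite{F26}: a bound state has energy $E_i=\hbar\omega_i$, it is either occupied or empty, and its angular momentum is at most
\begin{equation}
\lm=c\,\frac{r_H}{\Lp},\qquad \Lp^{d+1}=\hbar G .
\end{equation}
These postulates define the model and are not derived here.

A sector with $N$ polarizations has $(2N\ell^d/d!)\,[1+O(1/\ell)]$ harmonics at level $\ell$. To leading order the number of angular modes is then
\begin{equation}\label{Nang}
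\Na\equiv\frac{2N\lm^{d+1}}{(d+1)!}=\frac{2Nc^{d+1}}{(d+1)!\,{\cal A}_{d+1}}\,\frac{A}{\hbar G},
\end{equation}
where ${\cal A}_{d+1}$ is the area of the unit sphere. Different sectors contribute additively, so we treat one at a time.

All the thermodynamic quantities we need have the form
\begin{equation}
\bar g\equiv\frac1{\Na}\sum_i g(\beta E_i),
\end{equation}
where $g$ is smooth on $[0,\infty)$ and $|g(y)|+|g'(y)|=O(e^{-y/2})$. We now evaluate $\bar g$ for large $\lm$.

\subsection{Radial excitations}

Put $x\equiv\hbar\beta\Delta$ and define
\begin{equation}
\cG(\tau)\equiv\sum_{k\in\mathbb Z,\ k+\tau>0}g\big(x(k+\tau)\big).
\end{equation}
This function has period one and bounded variation over a period. It jumps by $g(0)$ at the integers, and its mean is $x^{-1}\int_0^\infty g$. We claim that
\begin{equation}\label{radial}
\sum_n g(\hbar\beta\omega_{\ell n})=\cG(\tau_\ell)+g(0)\chi_\ell+O(1/L).
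\end{equation}
Here $\chi_\ell=0$ unless some level has $|p_{\ell n}|\le C/L$. For such a level, $\chi_\ell=1$ if it is bound while $p_{\ell n}\le0$, $\chi_\ell=-1$ if it is unbound while $p_{\ell n}>0$, and $\chi_\ell=0$ otherwise.

Indeed, for $p=p_{\ell n}\le\sqrt L$ the right side of (\ref{ladder}) is at most $2C$. Replacing $\omega_{\ell n}/\Delta$ by $p$ therefore costs $O\big((1+p^2)e^{-xp/2}/L\big)$, which sums to $O(1/L)$. There are $O(L)$ levels with $p>\sqrt L$. By (a) and (c) each has $\omega_{\ell n}/\Delta\ge\sqrt L-1-2C$, so their total weight is $O(Le^{-x\sqrt L/2})$. The same bound covers the tail of $\cG$. The possible threshold level gives the term $\chi_\ell$. This proves (\ref{radial}).

Summing over $\ell$ with the multiplicities, we obtain
\begin{equation}\label{sum}
\bar g=\frac{d+1}{\lm}\sum_{\ell\le\lm}\Big(\frac{\ell}{\lm}\Big)^d\big[\cG(\tau_\ell)+g(0)\chi_\ell\big]+O(\lm^{-1}).
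\end{equation}
If $g$ is non-increasing, $\cG$ lies between $\cG(0)$ and $\cG(0)+g(0)$. A non-zero $\chi_\ell$ only exchanges these two extremes, up to $O(1/L)$. Consequently, on every background,
\begin{equation}\label{bounds}
\sum_{k\ge1}g(kx)-O(\lm^{-1})\le\bar g\le\sum_{k\ge0}g(kx)+O(\lm^{-1}).
\end{equation}

\subsection{Angular sum for generic backgrounds}

Suppose that $|\vartheta-j/b|\le b^{-2}$ for coprime integers $j$ and $b$. We use the block argument behind the Denjoy--Koksma inequality \cite{Herman}. In a block of $b$ consecutive values of $\ell$, the numbers $\tau_\ell$ modulo one lie within $1/b$ of distinct points of a uniform grid with spacing $1/b$. Each $\cG(\tau_\ell)$ then differs from the mean of $\cG$ over the corresponding grid cell by at most the variation of $\cG$ on an arc of length $2/b$. These arcs cover the circle a bounded number of times. The sum of $\cG(\tau_\ell)$ over the block is therefore $b\int_0^1\cG+O(1)$.

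In every block after the first we have $L\ge b$, so $\chi_\ell\neq0$ for at most $2C+3$ values of $\ell$. The weight $(\ell/\lm)^d$ changes by $O(b/\lm)$ across a block. There are at most $\lm/b$ complete blocks, and dropping the first and the incomplete last one costs $O(b/\lm)$. Eq.~(\ref{sum}) becomes
\begin{equation}\label{generic}
\bar g=\frac1x\int_0^\infty g(y)\,dy+O\Big(\frac1b+\frac b{\lm}\Big).
\end{equation}
An irrational $\vartheta$ has such approximations with arbitrarily large $b$. In that case $\bar g\to x^{-1}\int_0^\infty g$ as $\lm\to\infty$, with no dependence on $s$, $\mu$ or $\vartheta$.

\subsection{Angular sum for a small cosmological constant}

Eq.~(\ref{generic}) gives no information very close to $\Lambda=0$. There the relevant parameter is the detuning accumulated up to the cutoff,
\begin{equation}
\eta\equiv\Big(\vartheta-\frac1d\Big)\lm ,
\end{equation}
which has the sign of $\Lambda$. Assume one of the two cases in (\ref{thr}). We have exactly
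\begin{equation}
p_{\ell n}=\frac kd+\eta\frac{L}{\lm},\qquad k=\ell-s-dn\in\mathbb Z .
\end{equation}
Within one residue class of $\ell$ modulo $d$, the $\cG$ term in (\ref{sum}) is a Riemann sum in $v=L/\lm$ with step $d/\lm$. Its integrand has variation $O(1+|\eta|)$, so the error in replacing it by an integral is $O\big((1+|\eta|)/\lm\big)$.

It remains to control $\chi_\ell$. For $k=0$, Eq.~(\ref{thr}) says that the level is bound precisely when $p_{\ell n}>0$, so $\chi_\ell=0$. The one exception is $\lambda=0<\mu^2$, where $\chi_\ell=1$; this is the same as taking $\eta\to0^+$. For $k\ne0$ and $L\ge2dC$, the condition $|p_{\ell n}|\le C/L$ forces $|\eta|L/\lm\ge1/2d$. It then implies $|p_{\ell n}|\le2dC|\eta|/\lm$, which confines $L$ to an interval of length $4dC$. Only $O(1+|\eta|)$ values of $k$ can occur, so these levels fit within the same error. We conclude that
\begin{equation}\label{cross}
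\bar g=\frac{d+1}{d}\int_0^1dv\,v^d\!\!\sum_{k\in\mathbb Z,\ k/d+\eta v>0}\!\! g\Big(x\Big[\frac kd+\eta v\Big]\Big)
+O\big(\lm^{-1}+|\lambda|r_H^2\big),
\end{equation}
with $\eta$ read as $0^+$ for a massive scalar at $\Lambda=0$.

The error is uniform in $\eta$. The sum in (\ref{cross}) is periodic in $\eta v$, so for $|\eta|\to\infty$ the formula tends to the generic value $x^{-1}\int_0^\infty g$. At the other end,
\begin{equation}\label{limits}
\bar g\big|_{\eta=0}=\bar g\big|_{\eta\to0^-}=\frac1d\sum_{k\ge1}g\Big(\frac{kx}d\Big),\qquad
\bar g\big|_{\eta\to0^+}=\bar g\big|_{\eta=0}+\frac{g(0)}d .
\end{equation}

\section{Microcanonical Analysis}

With the partition function $Z=\prod_i(1+e^{-\beta E_i})$, we label an energy shell by the value of $\beta$ for which
\begin{equation}
E_{\rm bs}=-\partial_\beta\ln Z=\frac{\Na}{\beta}\,\bar\varepsilon,\qquad \varepsilon(y)\equiv\frac{y}{e^y+1}.
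\end{equation}
Give each configuration of energy $E$ the probability $e^{-\beta E}/Z$. The variance of $\beta E$ is the sum of $y^2/[4\cosh^2(y/2)]$ over all $y=\beta E_i$, which is $O(\Na)$ by (\ref{sum}). Let $\delta E$ be twice the standard deviation of $E$, and let $\Omega$ be the number of configurations with $|E-E_{\rm bs}|\le\delta E$.

By Chebyshev's inequality the shell has probability between $3/4$ and $1$. Each of its members has probability within a factor $e^{\pm\beta\delta E}$ of $e^{-\beta E_{\rm bs}}/Z$. Therefore
\begin{equation}
\big|\ln\Omega-\beta E_{\rm bs}-\ln Z\big|\le\beta\,\delta E+\ln\frac43=O(\Na^{1/2}),
\end{equation}
which justifies the usual saddle point formula. Since $\Na^{-1/2}=O(\lm^{-1})$, the entropy $S_{\rm bs}=\ln\Omega$ is
\begin{equation}
S_{\rm bs}=\Na\big[\bar\sigma+O(\lm^{-1})\big],\qquad \sigma(y)\equiv\ln(1+e^{-y})+\varepsilon(y).
\end{equation}
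Using (\ref{Nang}) we arrive at the area law
\begin{equation}\label{area}
S_{\rm bs}\simeq\alpha\frac{A}{\hbar G},\qquad
\alpha=\frac{2Nc^{d+1}}{(d+1)!\,{\cal A}_{d+1}}\,\bar\sigma .
\end{equation}
The function $\sigma$ decreases from $\sigma(0)=\ln2$, because $\sigma'=-ye^y/(e^y+1)^2$. Hence (\ref{bounds}) confines $\alpha$ between two positive constants on every background. Its value is given by (\ref{generic}) for irrational $\vartheta$, and by (\ref{cross}) at and near $\Lambda=0$.

\section{Physical Implications}\label{sec:phys}

\subsection{Thermal matching with the Hawking temperature}

Setting $1/\beta=T_H=\hbar\kappa_+/2\pi$ fixes $x=4\pi/(1+\kappa_+/\kappa_-)$. Since $\int_0^\infty\sigma=\pi^2/6$ and $\int_0^\infty\varepsilon=\pi^2/12$, Eq.~(\ref{generic}) gives, for irrational $\vartheta$ and $\lm\to\infty$,
\begin{equation}\label{universal}
\frac{S_{\rm bs}}{\Na}\to\frac{\pi}{24}\Big(1+\frac{\kappa_+}{\kappa_-}\Big),\qquad
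\frac{E_{\rm bs}}{T_HS_{\rm bs}}\to\frac12 .
\end{equation}
For an uncharged BH the entropy per angular mode is thus $\pi/24$ in all dimensions and in all sectors considered. In four dimensions this means $\alpha=Nc^2/96$.

For massless fields at $\Lambda=0$ one has instead $\bar\sigma=d^{-1}\sum_{k\ge1}\sigma(kx/d)$. This settles the Schwarzschild--Tangherlini case, where $x=4\pi$, and the scalar field inside Reissner--Nordstr\"om, where $x=4\pi/(1+r_-^2/r_H^2)$ for $D=4$. For $d=1$ and $q=0$ it is the result of \cite{F26},
\begin{equation}
\bar\sigma=\sum_{k\ge1}\sigma(4\pi k)\simeq(1+4\pi)e^{-4\pi}\simeq4.7\times10^{-5}.
\end{equation}
This is exactly the lower end of (\ref{bounds}), so no uncharged background in our family gives less.

Massive fields were omitted in \cite{F26} as thermally suppressed. At fixed $\mu r_H$ the opposite happens. The mass binds the threshold mode and, by (\ref{limits}), adds $(\ln2)/d$ to $\bar\sigma$ at $\Lambda=0$.

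\subsection{Saturation of the Bekenstein--Hawking entropy}

We now take $D=4$, $q=0$, $|\Lambda|r_H^2\ll1$ and $1/\beta=T_H$, and suppress the corrections $O(\lm^{-1}+|\Lambda|r_H^2)$. With $f\equiv E_{\rm bs}/M$ and $T_HS_{\rm BH}=M/2$, we have
\begin{equation}
\frac{S_{\rm bs}}{S_{\rm BH}}=\frac{Nc^2}{\pi}\bar\sigma,\qquad
f=\frac{Nc^2}{2\pi}\bar\varepsilon,\qquad
\eta\simeq\frac{5c}{16}\frac{\Lambda r_H^3}{\Lp}.
\end{equation}
The condition $S_{\rm bs}=S_{\rm BH}$ therefore requires $Nc^2=\pi/\bar\sigma$ and $f=f_{\rm sat}\equiv\bar\varepsilon/2\bar\sigma$. The limits of (\ref{cross}) are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Regime & $\bar\sigma$ & $Nc^2$ at saturation & $f_{\rm sat}$\\\hline
$\Lambda=\mu=0$ \cite{F26} & $4.7\times10^{-5}$ & $6.6\times10^4$ & $0.46$\\
$\eta\to0^+$ & $\ln2+4.7\times10^{-5}$ & $4.53$ & $3.2\times10^{-5}$\\
$|\eta|\to\infty$ & $\pi/24$ & $24$ & $1/4$\\\hline
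\end{tabular}
\end{center}
The second row attains the upper end of (\ref{bounds}), so both bounds are sharp.

The small energy fraction persists over a finite range of $\eta$. For $0<\eta\le1/4$ the sum in (\ref{cross}) runs over $k\ge0$. In the $k=0$ term we use $\sigma(y)\ge\ln2-y^2/8$ and $\varepsilon(y)\le y/2$. In the other terms we use $\sigma\ge0$ and the fact that $\varepsilon$ decreases for $y\ge4\pi$. Integrating against $2v\,dv$ gives
\begin{equation}
\bar\sigma\ge\ln2-\pi^2\eta^2,\qquad \bar\varepsilon\le4\pi\Big(F+\frac\eta3\Big),\qquad
F\equiv\sum_{k\ge1}\frac{k}{e^{4\pi k}+1}\simeq3.49\times10^{-6}.
\end{equation}
Consequently,
\begin{equation}\label{fsat}
f_{\rm sat}\le\frac{2\pi(F+\eta/3)}{\ln2-\pi^2\eta^2},
\end{equation}
which is approximately $3.2\times10^{-5}+3.0\,\eta$ for small $\eta$. The bound states can thus match the whole of $S_{\rm BH}$, at the Hawking temperature, within the regime $f\ll1$ that \cite{F26} takes as the criterion for small backreaction. Each angular mode supplies one nearly free bit. At saturation the area per mode is $4\ln2\,\Lp^2$ to high accuracy, the value familiar from Bekenstein and Mukhanov \cite{BM}.

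For illustration, keep only the two graviton polarizations. Saturation at small $\eta$ needs $c\simeq1.5$, corresponding to a minimum wavelength $2\pi r_H/\lm\simeq4.2\,\Lp$. With the observed $\Lambda\simeq1.1\times10^{-52}\,{\rm m}^{-2}$,
\begin{equation}
\eta\simeq8\times10^{-8}\,(M/M_\odot)^3 .
\end{equation}
An isolated, non-rotating BH of ten solar masses then has $f_{\rm sat}\lesssim3\times10^{-4}$, while $\eta=1$ is reached near $230\,M_\odot$. Although $\Lambda r_H^2$ is tiny throughout this range, the $\Lambda=0$ counting never applies. More generally, requiring $S_{\rm bs}\le S_{\rm BH}$ at small positive $\eta$ forces the minimum wavelength to exceed about $2\sqrt{\pi N\ln2}\,\Lp$. This has the scaling of the species bound \cite{Dvali}.

\section{Summary and Discussions}

We have extended the bound state counting of \cite{F26} to static BHs in all dimensions $D\ge4$, with proofs of the spectral approximations and of the passage to the microcanonical entropy. The coefficient of the area law is controlled by the interior angle $\pi\vartheta$. For irrational $\vartheta$ it takes the universal value (\ref{universal}). Asymptotically flat BHs have $\vartheta=1/(D-3)$ and are resonant. A small positive $\Lambda$ binds their zero modes, and in four dimensions saturation of $S_{\rm BH}$ then costs very little energy.

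These conclusions rest on the postulates of the model, and they do not predict the factor $1/4$, since $c$ is an input. In fact they expose a difficulty. At fixed $\Lambda>0$, $\bar\sigma$ changes from about $\ln2$ to $\pi/24$ as the mass grows, so one fixed $c$ cannot reproduce $S_{\rm BH}$ for all masses. The same sensitivity suggests that rotation or accretion would matter for a real BH, so the solar mass estimates apply only to the idealized geometry. We have also used only the total energy to judge backreaction, and have not computed a local stress tensor.

Several cases remain open. We have not treated fermions, rotation, scalar type gravitational perturbations for $D>4$, or the coupled gravitational and electromagnetic perturbations of charged BHs. For the countably many $\Lambda\neq0$ at which $\vartheta$ is rational, we have given the estimates (\ref{bounds}) and (\ref{generic}) but not the exact limit.

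\appendix

\section{Larger Occupation Numbers}

Suppose each mode may be occupied up to $J$ times, with $J$ finite. Its contribution to $\ln Z$ is $g_J(y)=\ln\sum_{j=0}^Je^{-jy}$, and its contribution to the entropy is $g_J-yg_J'$. Both are admissible weights, so all the arguments above apply. From
\begin{equation}
\int_0^\infty(g_J-yg_J')\,dy=2\int_0^\infty g_J\,dy=\frac{\pi^2}{3}\frac{J}{J+1},
\end{equation}
the generic uncharged value at $T_H$ becomes $\bar\sigma=\pi J/[12(J+1)]$. The threshold term $\ln2$ becomes $\ln(J+1)$. The area law survives, but the insensitivity of $\alpha$ to the occupation rule noted in \cite{F26} is special to the gapped resonant spectrum.

\section{Bound State Solutions}

\subsection{Proof of the ladder formula}\label{app:spec}

With $\Psi=r^{(d+1)/2}\Phi$ and $z=r^d$, Eq.~(\ref{master}) reads $H(\omega)\Phi=L^2\Phi$, where
\begin{equation}\label{H}
H(\omega)=-d^2\,\partial_zP\,\partial_z+\frac{d^2}4+\frac{s^2m}{z}-\mu^2r^2+\omega^2\rho,\qquad \rho\equiv\frac{r^2z^2}{P}>0 .
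\end{equation}
We define $H(\omega)$ on $L^2((z_-,1),dz)$ as the Friedrichs extension from smooth functions of compact support. This extension selects the principal, i.e.\ subdominant, solution at each end \cite{NZ}. For $\omega>0$ these are exactly the bound state conditions. The idea is to regard $L^2$ as the eigenvalue and $\omega$ as a parameter.

Introduce $\theta\in(0,\pi\vartheta)$ by $d\theta=-dz/(d\sqrt P)$, with $\theta=0$ at the event horizon, and set $u=P^{1/4}\Phi$. Then $H=-\partial_\theta^2+U$ with
\begin{equation}
U=d^2\Big(\frac{P''}4-\frac{P'^2}{16P}+\frac14\Big)+\frac{s^2m}z-\mu^2r^2+\omega^2\rho ,
\end{equation}
where primes denote $z$ derivatives. Let $\zeta$ and $y$ be the distances from an end of the interval, measured in $z$ and $\theta$ respectively, and let $P_1>0$ be the value of $|P'|$ at that end. Since $P$ is $C^2$ on the closed interval,
\begin{equation}
P=P_1\zeta\,[1+O(\zeta)],\qquad |P'|=P_1[1+O(\zeta)],\qquad y^2=\frac{4\zeta}{d^2P_1}[1+O(\zeta)] .
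\end{equation}
It follows that $-d^2P'^2/16P=-1/4y^2+O(1)$ at both ends. At a horizon $P_1=2\kappa rz/d$, so $\rho=1/(\kappa y)^2+O(1)$. At the center, when $q=0$, we have $P_1=m$. There $\rho$ is bounded and $s^2m/z=4s^2/(d\,y)^2+O(1)$.

The potential $U$ therefore has the same singular terms as the P\"oschl--Teller potential \cite{PT}
\begin{equation}
U_{\rm PT}=\frac1{4\vartheta^2}\Big[\frac{\nu_+^2-\frac14}{\sin^2(\theta/2\vartheta)}+\frac{\nu_-^2-\frac14}{\cos^2(\theta/2\vartheta)}\Big],\qquad
\nu_+=\frac\omega{\kappa_+},\quad \nu_-=\frac\omega{\kappa_-}+\frac{2s}d .
\end{equation}
At most one of the two terms in $\nu_-$ is non-zero. Hence there is a constant $B$ with
\begin{equation}\label{diff}
|U-U_{\rm PT}|\le B(1+\omega^2)\qquad\text{for all }\theta\text{ and all }\omega\ge0 .
\end{equation}
The Friedrichs eigenfunctions for $U_{\rm PT}$ form the complete set
\[
\sin^{\nu_++1/2}\Big(\frac\theta{2\vartheta}\Big)\cos^{\nu_-+1/2}\Big(\frac\theta{2\vartheta}\Big)\,P_n^{(\nu_+,\nu_-)}\Big(\cos\frac\theta\vartheta\Big),
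\]
built from Jacobi polynomials. Their eigenvalues are $A_n^2$, where
\begin{equation}
A_n(\omega)=\frac1\vartheta\Big(n+\frac{1+\nu_++\nu_-}2\Big)=L+\frac1\vartheta\Big(\frac\omega\Delta-p_{\ell n}\Big)>0 .
\end{equation}
By (\ref{diff}) and the min-max principle, $H(\omega)$ has compact resolvent and its eigenvalues, which are simple, obey
\begin{equation}\label{minmax}
|\cE_n(\omega)-A_n(\omega)^2|\le B(1+\omega^2).
\end{equation}

Next we show that $\cE_n$ is strictly increasing, continuous and unbounded in $\omega$. For $\omega'>\omega$, use the first $n+1$ eigenfunctions of $H(\omega')$ as a trial space for $H(\omega)$. Since $\rho>0$, this gives $\cE_n(\omega)<\cE_n(\omega')$. Choose $K$ with $H(0)+K\ge0$. The form inequality $H(\omega')+K\le(\omega'/\omega)^2(H(\omega)+K)$ gives continuity for $\omega>0$. Also, $\cE_n$ is an infimum of continuous functions of $\omega$, one for each compactly supported trial space. It is therefore upper semicontinuous, which together with monotonicity gives continuity at $\omega=0$. Finally, suppose $\cE_0$ stayed bounded as $\omega\to\infty$. The normalized ground states would be bounded in the form norm of $H(0)$, so a subsequence would converge in $L^2$. Its limit would have $\int\rho|\Phi|^2=0$, which is impossible.

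The equation $\cE_n(\omega)=L^2$ thus has exactly one positive root if $\cE_n(0)<L^2$, and none otherwise. Since $\cE_n<\cE_{n+1}$, the root decreases with $n$. This proves (a).

Write $p=p_{\ell n}$. We have $A_n^2-L^2=(A_n+L)(\omega/\Delta-p)/\vartheta$, with $A_n+L>L$. By (\ref{minmax}), $\cE_n(\omega)-L^2$ has the sign of $\omega/\Delta-p$ whenever
\begin{equation}\label{sign}
\Big|\frac\omega\Delta-p\Big|>\frac{\vartheta B(1+\omega^2)}{L}.
\end{equation}
Take $C=2\vartheta B(1+4\Delta^2)$. Then (\ref{sign}) at $\omega=0$ proves (b).

For (c), set $\delta=C(1+p^2)/L$ and $\omega_\pm=\Delta(p\pm\delta)$. If $|p|\le\sqrt L$ and $L$ is large, then $\delta^2\le1+p^2$, so $\omega_\pm^2\le4\Delta^2(1+p^2)$. The right side of (\ref{sign}) at $\omega_\pm$ is then at most $\delta/2$. If the bound state exists, $p\ge-\vartheta B/L$ and so $\omega_+>0$. Hence $\cE_n(\omega_+)>L^2$, and $\cE_n(\omega_-)<L^2$ provided $\omega_-\ge0$. The root lies between $\omega_-$ and $\omega_+$, which is (\ref{ladder}).

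As a check, for massless fields in the four-dimensional Schwarzschild interior one finds exactly $U-U_{\rm PT}=-\omega^2(1+r+r^2)$. Every bound state must then satisfy
\begin{equation}
1\le\frac{(L+\omega-p)^2-L^2}{\omega^2}\le3 .
\end{equation}
The value $\omega=1.0096$ listed in \cite{F26} for $\ell=100$, $p=1$ gives the ratio $1.9$.

\subsection{Proof of the threshold rule}\label{app:thr}

At $\lambda=\mu=\omega=0$ we have $z=z_-+(1-z_-)\cos^2(d\,\theta/2)$, and substitution gives $U=U_{\rm PT}$ exactly. The quadratic form
\begin{equation}
\cQ_0[\Phi]=\int\Big(d^2P_0|\Phi'|^2+\frac{s^2}z|\Phi|^2\Big)dz
\end{equation}
therefore has eigenvalues $(dn+s)(dn+s+d)$. For $\ell-s=dn$ the $n$-th one equals $\ell(\ell+d)$, which is the zero mode. For $d=1$ this also recovers the count of $\ell-s$ bound states found in \cite{F25}.

Now use (\ref{P}), together with $m=1-\lambda$ for $q=0$. The form of $H(0)-d^2/4$ has the same domain as $\cQ_0$ and equals
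\begin{equation}
\cQ=\cQ_0-\lambda\int\Big(d^2aP_0|\Phi'|^2+\frac{s^2}z|\Phi|^2\Big)dz-\mu^2\int r^2|\Phi|^2dz .
\end{equation}
If $\lambda\le0$ and $\mu^2\le0$, then $\cQ\ge\cQ_0$. Hence $\cE_n(0)\ge L^2$ and the level is not bound.

If $\lambda\ge0$ and $\mu^2\ge0$, let $a_0=\min(1,\min a)>0$. For normalized $\Phi$ in the span of the first $n+1$ eigenfunctions of $\cQ_0$,
\begin{equation}
\cQ[\Phi]\le(1-\lambda a_0)\,\ell(\ell+d)-\mu^2\int r^2|\Phi|^2dz .
\end{equation}
For $\ell\ge1$ the maximum of the right side is strictly below $\ell(\ell+d)$, unless $\lambda=\mu=0$. Thus $\cE_n(0)<L^2$ and the level is bound. This proves (\ref{thr}).

\subsection{The polar sector in four dimensions}\label{app:polar}

The following argument is that of \cite{FRM}, with $\Lambda$ included. For $d=1$, $q=0$ and $\ell\ge2$, the polar and axial potentials are $V^\pm=\cW^2\pm d\cW/dr_*-\omega_a^2$ \cite{CL}, where
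\begin{equation}
\cW=\omega_a+\frac{3mh}{r[(\ell-1)(\ell+2)r+3m]},\qquad
\omega_a=\frac{(\ell-1)\ell(\ell+1)(\ell+2)}{6m}.
\end{equation}
The operators $\pm\partial_{r_*}+\cW$ map solutions $\Psi^\mp$ to solutions $\Psi^\pm$, and their product acts as $\omega_a^2-\omega^2$. They preserve decay at the horizon. At the center the axial solutions behave as $r^3$ or $r^{-1}$, and the polar ones as $r$ or $r\ln r$. As in \cite{FRM}, the first of each pair is the regular one.

Near the center $\cW=(h/r)[1+O(r)]$ and $h\simeq-m/r$. The first map therefore sends $r^3[1+O(r)]$ to $-4mr[1+O(r)]$, which is regular. The second sends $r[1+O(r)]$ to a bounded axial solution, which cannot contain $r^{-1}$ and so is regular too. The two spectra thus coincide except possibly at $\omega=\omega_a$. That level is of order $\ell^4$ and is absorbed in the error term of (\ref{radial}).

\end{document}
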